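\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\tx}{\widetilde{\mathbf{x}}}
\newcommand{\ty}{\widetilde{\mathbf{y}}}
\newcommand{\ul}{\underline}
\newcommand{\lpos}{\lambda_1^{\mathrm{pos}}}
\newcommand{\done}{\quad$\blacksquare$\medskip}

\begin{document}

\title{\textbf{Sharp error bounds and predictability horizons\\ for forecasting with universal reservoirs}}
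\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The worst-case error of the iterated multistep forecast of a causal chain with infinite memory is determined for recurrent networks with one-step accuracy $\eps$. The exponential bound of Grigoryeva, Louw, and Ortega is first extended to noninvertible Lipschitz reservoirs, to every initial state, and to all horizons. For systems with H\"older derivatives, the worst-case error is then shown to be asymptotic to $\eps G_t$, where $G_t$ is an explicit linear gain. Outside a set of horizons of arbitrarily small density, this estimate holds until the error reaches a fixed size. As a consequence, the guaranteed prediction time is almost surely asymptotic to $\log(1/\eps)/\lambda$, where $\lambda>0$ is the top Lyapunov exponent. The same results hold when the chain is fixed and the network ranges over a universal family. In that case the exponent and all the constants depend only on the chain, and no regularity is required of the network. Examples show that the H\"older condition and the exceptional horizons cannot be removed.
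\end{abstract}

\bigskip

\textbf{Key Words:} forecasting, reservoir computing, echo state network, causal chain with infinite memory, Lyapunov exponent, predictability horizon, subadditive ergodic theorem, universality.

\section{Introduction}

In {\it reservoir computing}, a {\it recurrent neural network} is trained to predict the next value of a time series, and longer forecasts are produced by feeding its output back as input \cite{Jaeger}. Universality theorems \cite{GO18,GO21} guarantee that the one-step error $\eps$ can be made as small as desired. A classical rule of thumb \cite{BCFV} says that the forecasts of a chaotic system with top Lyapunov exponent $\lambda$ should then be usable for about $\log(1/\eps)/\lambda$ steps. This paper proves that the rule describes the worst case exactly, in the generality of {\it causal chains with infinite memory}.

Our starting point is the main theorem of Grigoryeva, Louw, and Ortega \cite{GLO}, which follows earlier estimates by Berry and Das \cite{BD} for embedded dynamical systems. For a reservoir $(F,h)$ with closed loop $\Phi(\bx)=F(\bx,h(\bx))$ and Lipschitz constants $L_z$ and $L_h$, it bounds the forecasting error by
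\begin{equation}\label{eq:old}
\|\by_t-\ty_t\|\le \eps\big(1+2L_hL_zRe^{t(\lpos+\delta)}\big),\qquad t=1,\dots,T,
\end{equation}
where $\lpos$ is the positive part of the top Lyapunov exponent of $\Phi$ and $\delta>0$ is small. It requires $\Phi$ to be a $C^2$ diffeomorphism of a convex manifold. It also requires the initial state to be typical for a $\Phi$-invariant measure, although that state is produced by the data and not by $\Phi$. No lower bound is given. Moreover, as its authors point out, $R$, $T$, and $\lpos$ change with the network, so \eqref{eq:old} does not show that a more accurate network forecasts for longer.

Among later works, Abbajee et al.\ \cite{AABV} treat the forecast as a pseudo-orbit of a known finite-dimensional map, a point of view that we also use. Their bounds involve its Lipschitz constant or its Jacobian norms along the orbit, and they present the Lyapunov rate as a heuristic. Bizyaeva, Casta\~nos, and Moreno \cite{BCM} obtain an exponential bound in terms of Lipschitz constants of the reservoir. Horizons of the form $\log(1/\eps)/\lambda$ for learned predictors are also studied in \cite{Wang}, and for perturbations of the initial condition of a smooth diffeomorphism this time scale is familiar from Pesin theory \cite{BP}. Our contributions are the following.

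\begin{itemize}
\item {\it The upper bound needs only Lipschitz maps.} Invertibility, convexity, and smoothness are all removed. The bound holds at every initial state, with an exponent that equals $\lpos$ almost everywhere in the setting of \cite{GLO}. For bounded reservoirs it holds at all horizons (Theorem~\ref{thm:reservoir}).

\item {\it The worst-case error is found together with its leading constant.} When the derivatives are H\"older, an explicit gain $G_t$ replaces both $R$ and $\delta$, and the estimate becomes two-sided. It yields the exact asymptotics of the prediction time (Theorem~\ref{thm:exact}). This applies to every $\tanh$ echo state network with the echo state property, contracting or not.

\item {\it The constants can be made independent of the network.} For a Lipschitz chain with fading memory, one bound serves all uniform $\eps$-approximants and all $\eps$. The worst case is attained within every universal family. No rate of memory decay is assumed (Theorem~\ref{thm:chain}).

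\item {\it For generic observations of a dynamical system, the rate is the true one.} These observations are generated by a chain with no spurious exponent above $\lpos$ of the observed system (Corollary~\ref{cor:takens}).
\end{itemize}

\paragraph{Outline of the paper.} Section~\ref{sec:prelim} fixes the setting and introduces the exponents. Section~\ref{sec:main} proves the upper bound and the two-sided estimate for a general state-space system, deduces the main results, Theorems~\ref{thm:reservoir} and~\ref{thm:chain}, and applies them to dynamical systems. Section~\ref{sec:examples} shows by examples that the statements cannot be strengthened in four natural directions.

\section{Preliminaries}\label{sec:prelim}

We collect here the definitions and the ergodic theory used later on. Oseledets' theorem will not be needed.

\paragraph{Chains, reservoirs, and forecasts.}
A {\it history} is a left-infinite sequence in $\R^d$, and we write $\ul{\by_t}=(\dots,\by_{t-1},\by_t)$. The bounded histories form a Banach space $\ell^\infty$ with the supremum norm. Its closed ball $K_M$ of radius $M$ is compact and metrizable in the product topology. A {\it causal chain} is an $\R^d$-valued functional $H$ on histories. A {\it realization} of $H$ is a sequence with $\by_t=H(\ul{\by_{t-1}})$ for all $t\in\mathbb Z$. The chain has {\it fading memory} if it is continuous on every $K_M$ in the product topology.

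A {\it state-space system} is a pair $F\colon X\times\R^d\to X$, $h\colon X\to\R^d$, where $X$ is a subset of a Banach space. We call it a {\it reservoir} when $X\subset\R^L$. Its {\it closed loop} is $\Phi(\bx)=F(\bx,h(\bx))$. It has the {\it echo state property} (ESP) on a set of histories if, for each $\ul{\by_{-1}}$ in that set, the equations $\bx_{t+1}=F(\bx_t,\by_t)$, $t<0$, have exactly one solution. We then put $H^F(\ul{\by_{-1}})=\bx_0$ and $H^F_h=h\circ H^F$. The {\it iterated forecast} from $\ul{\by_{-1}}$ is
\[
\tx_t=\Phi^t(\bx_0),\qquad \ty_t=h(\tx_t),\qquad t\ge0 .
\]
With $\ty_t=\by_t$ for $t<0$, we have $\ty_t=H^F_h(\ul{\ty_{t-1}})$ for every $t\ge0$ at which the ESP holds for this history.

A family of reservoirs is {\it universal} if, for every $M$, each functional that is continuous on $K_M$ in the product topology is a uniform limit on $K_M$ of functionals $H^F_h$ of members with the ESP on $K_M$. The {\it echo state networks} $F(\bx,\bz)=\tanh(A\bx+B\bz+\boldsymbol\zeta)$ with linear readouts form such a family \cite{GO18,GO21}.

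\paragraph{Exponents of Lipschitz systems.} Our basic hypothesis on a state-space system is:
\begin{description}
\item[(L)] $F$ is $L_z$-Lipschitz in its second entry and $h$ is $L_h$-Lipschitz. There are a set $X'\subset X$ with $\Phi(X')\subset X'$ and constants $0<r_0\le1$ and $L_\Phi\ge2$ such that $\Phi$ is $L_\Phi$-Lipschitz on $\{\bx\in X:\operatorname{dist}(\bx,X')<r_0\}$.
\end{description}
For $\bx\in X'$, $n\ge0$, and $0<r\le r_0L_\Phi^{-n}$, define
\[
\Lambda_{n,r}(\bx)=\max\Big\{1,\sup_{\bx'\in X,\ 0<\|\bx'-\bx\|<r}\frac{\|\Phi^n\bx'-\Phi^n\bx\|}{\|\bx'-\bx\|}\Big\}\le L_\Phi^n,
\]
\[
\Lambda_n(\bx)=\lim_{r\to0}\Lambda_{n,r}(\bx),\qquad
\overline\Lambda_n(\bx)=\max_{0\le s\le m\le n}\Lambda_{m-s}(\Phi^s\bx).
\]
Then $\Lambda_{m+n}(\bx)\le\Lambda_m(\bx)\Lambda_n(\Phi^m\bx)$, and the same holds for $\overline\Lambda$. We use the two exponents
\[
\lambda(\bx)=\limsup_{n\to\infty}\frac1n\log\Lambda_n(\bx),\qquad
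\kappa(\bx)=\inf_{N\ge1,\,r}\ \limsup_{t\to\infty}\frac1{Nt}\sum_{k=0}^{t-1}\log\Lambda_{N,r}(\Phi^k\bx).
\]
If $X$ is open or a $C^1$ submanifold and $\Phi$ is differentiable along the orbit of $\bx$, then $\Lambda_n(\bx)=\max\{1,\|D\Phi^n(\bx)\|\}$. In that case $\lambda(\bx)$ is the positive part $\lpos(\bx)$ of the top Lyapunov exponent. Exponents on metric spaces go back to Kifer \cite{Kifer}. The exponent $\kappa$ is a Lipschitz version of Burguet's strong exponent \cite{Burguet}, which is related to Vinograd's central exponent \cite{BVGN}.

\paragraph{Ergodic theorems.} An {\it invariant measure} is a $\Phi$-invariant probability on a $\sigma$-algebra on $X'$ for which $\Phi$ and the $\Lambda_{n,r}$ are measurable. The Borel $\sigma$-algebra qualifies, because $\Lambda_{n,r}$ is lower semicontinuous.

Let $a_n\ge0$ be measurable functions with $a_{m+n}\le a_m+a_n\circ\Phi^m$ and $a_0,a_1\le b$ for a constant $b$. Kingman's theorem \cite{Kingman} states that, for every invariant measure, $a_n/n$ converges almost everywhere and in $L^1$ to an invariant function. We also need the elementary inequality
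\begin{equation}\label{eq:block}
a_n(\bx)\le 2bN+\frac1N\sum_{k=0}^{n-1}a_N(\Phi^k\bx),\qquad n\ge0,\ N\ge1 .
\end{equation}
It is clear for $n<N$. Otherwise, cut $[0,n)$ into an initial piece of length $j<N$, blocks of length $N$, and a remainder shorter than $N$. Then apply subadditivity and average over $j$.

\begin{proposition}\label{prop:exp} Assume {\bf (L)}.
\begin{description}
\item[(i)] We have $\lambda\le\limsup_n\frac1n\log\overline\Lambda_n\le\kappa$ on $X'$. For every invariant measure, $\frac1n\log\Lambda_n$ and $\frac1n\log\overline\Lambda_n$ converge almost everywhere to $\lambda$, and $\kappa=\lambda$ almost everywhere.
\item[(ii)] Let $X=\R^L$, let $\Phi$ be $C^1$, and let $X'$ be compact. Then $\kappa(\bx)=\max_{\mu\in V(\bx)}\int\lpos\,d\mu$ for every $\bx\in X'$, where $V(\bx)$ is the set of limit points of the empirical measures $\frac1t\sum_{k<t}\delta_{\Phi^k\bx}$.
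\end{description}
\end{proposition}

\noindent{\bf Proof.} {\bf (i)} The inequalities follow from \eqref{eq:block} with $a_n=\log\Lambda_n$, since all the summands are nonnegative. By Birkhoff's theorem, the upper limit in the definition of $\kappa$ is almost everywhere the conditional expectation of $\frac1N\log\Lambda_{N,r}$ given the invariant sets. Let $r\to0$ along a sequence and then $N\to\infty$. By dominated convergence and Kingman's theorem, these expectations tend to $\lambda$. Hence $\kappa\le\lambda=\lim_n\frac1n\log\Lambda_n$ almost everywhere.

{\bf (ii)} We follow \cite[Lemma 1]{Burguet}. As $r\to0$, $\Lambda_{N,r}$ converges uniformly on $X'$ to the continuous function $\Lambda_N$. Thus $\kappa(\bx)=\inf_N\max_{V(\bx)}I_N$, where $I_N(\mu)=\frac1N\int\log\Lambda_N\,d\mu\ge\int\lambda\,d\mu$. Along $N=2^j$, the continuous functions $I_N$ decrease to $\int\lambda\,d\mu$ on the compact set $V(\bx)$. Their maxima therefore decrease to the maximum of the limit.\done

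\section{Sharp forecasting bounds for causal chains}\label{sec:main}

We study a state-space system whose output is perturbed at every step. The resulting estimates are used twice: first the data are viewed as a perturbed run of the reservoir, and then the forecast is viewed as a perturbed run of the chain.

\subsection{The error of the iterated multistep scheme}

The {\it run} of $(F,h)$ from $\bx\in X'$ with errors $\be_0,\be_1,\ldots\in\R^d$ is defined by
\begin{equation}\label{eq:run}
\bx_0=\bx,\qquad \bz_s=h(\bx_s)+\be_s,\qquad \bx_{s+1}=F(\bx_s,\bz_s).
\end{equation}
The {\it worst-case error} and the {\it predictability horizon} at tolerance $\theta$ are
\begin{align*}
E_t(\bx,\eps)&=\sup\big\{\|\bz_s-h(\Phi^s\bx)\|:\ 0\le s\le t,\ \|\be_j\|\le\eps\text{ for all }j\big\},\\
T(\bx,\eps,\theta)&=\inf\{t\ge0:E_t(\bx,\eps)>\theta\}.
\end{align*}

\paragraph{Upper bounds for Lipschitz systems.} The states in \eqref{eq:run} form a pseudo-orbit of $\Phi$, so we begin with general pseudo-orbits.

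\begin{theorem}\label{thm:upper}
Assume {\bf (L)}. Let $\bx\in X'$, and let $(\bx_t)$ be a sequence in $X$ with $\|\bx_0-\bx\|\le\rho$ and $\|\bx_{t+1}-\Phi(\bx_t)\|\le\rho$ for all $t\ge0$.
\begin{description}
\item[(i)] For $N\ge1$ and $0<r\le r_0L_\Phi^{-N}$, put $Q_t=L_\Phi^{2N}(t+1)\prod_{k<t}\Lambda_{N,r}(\Phi^k\bx)^{1/N}$. Then $\|\bx_t-\Phi^t\bx\|\le\rho Q_t$ whenever $\rho Q_t<r$.
\item[(ii)] For every $\delta>0$ there is a constant $R=R(\delta,\bx)$ such that, for all $t\ge0$, all $\rho,\eps>0$, and all such sequences,
\[
\min\{1,\|\bx_t-\Phi^t\bx\|\}\le R\rho\,e^{t(\kappa(\bx)+\delta)},\qquad
\min\{1,E_t(\bx,\eps)\}\le R\eps\,e^{t(\kappa(\bx)+\delta)}.
\]
\end{description}
\end{theorem}

\noindent{\bf Proof.} {\bf (i)} Put $\Delta_t=\|\bx_t-\Phi^t\bx\|+\rho$, so that $\Delta_0\le2\rho$. If $\Delta_s<r_0$, then $\Delta_{s+1}\le L_\Phi\Delta_s$, because $L_\Phi\ge2$. If $\Delta_s<r$, then for $j\le N$ both $\bx_{s+j}$ and $\Phi^j\bx_s$ are at distance less than $r_0$ from $\Phi^{s+j}\bx$. Hence $\|\bx_{s+N}-\Phi^N\bx_s\|\le\rho\sum_{j<N}L_\Phi^j\le(L_\Phi^N-1)\rho$, and
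\begin{equation}\label{eq:step}
\Delta_{s+N}\le\Lambda_{N,r}(\Phi^s\bx)\,\Delta_s+L_\Phi^N\rho .
\end{equation}
We show by induction that $\rho Q_t<r$ implies $\Delta_t\le\rho Q_t$. Since $Q_t$ is increasing, we may assume that $\Delta_s<r$ for all $s<t$. For $j\le\min\{t,N-1\}$ we have $\Delta_j\le L_\Phi^N\rho$, which settles the case $t<N$. If $t\ge N$, fix $j<N$ and write $t=j+qN+i$ with $0\le i<N$. Applying \eqref{eq:step} $q$ times and using $\Lambda_{N,r}\ge1$, we get
\[
\Delta_t\le L_\Phi^N\Delta_{j+qN}\le\rho L_\Phi^{2N}(t+1)\prod_{k<t,\ k\equiv j\ (\mathrm{mod}\ N)}\Lambda_{N,r}(\Phi^k\bx).
\]
The geometric mean of these $N$ inequalities is $\Delta_t\le\rho Q_t$.

{\bf (ii)} By the definition of $\kappa$, we can choose $N$ and $r$ so that $R_0=\sup_tQ_te^{-t(\kappa(\bx)+\delta)}$ is finite. The inequality $\min\{1,\|\bx_t-\Phi^t\bx\|\}\le\rho Q_t/r$ follows from {\bf (i)} when $\rho Q_t<r$ and is trivial otherwise. A run \eqref{eq:run} satisfies the hypothesis with $\rho=L_z\eps$, and $\|\bz_s-h(\Phi^s\bx)\|\le\eps+L_h\|\bx_s-\Phi^s\bx\|$. So we may take $R=1+(1+L_h)(1+L_z)R_0/r$.\done

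\paragraph{Two-sided bounds for smooth systems.} We now assume:
\begin{description}
\item[(S)] $X$ is a Banach space and $\Phi(X')\subset X'\subset X$. The maps $F$ and $h$ are Lipschitz and have $\alpha$-H\"older Fr\'echet derivatives, for some $0<\alpha\le1$.
\end{description}
This implies {\bf (L)}. For $\bx\in X'$, let $A_s$ and $B_s$ be the derivatives of $F$ in its first and second entry at $(\Phi^s\bx,h(\Phi^s\bx))$, and let $W_s=Dh(\Phi^s\bx)$. The linearization of \eqref{eq:run} is
\begin{equation}\label{eq:lin}
\bv_s=W_s\bu_s+\be_s,\qquad \bu_{s+1}=A_s\bu_s+B_s\bv_s=D\Phi(\Phi^s\bx)\bu_s+B_s\be_s .
\end{equation}
Its {\it gain} is
\[
G_t(\bx)=\max\{\|\bv_n\|:\ 0\le n\le t,\ \bu_0=0,\ \|\be_s\|\le1\text{ for all }s\}\ge1 .
\]
For $d=1$ this is $1+\max_{n\le t}\sum_{s<n}|W_nD\Phi^{n-s-1}(\Phi^{s+1}\bx)B_s|$. The next condition excludes exponential growth in the open loop. We shall prove that it holds in both of our applications.
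\begin{description}
\item[(O)] For each $\delta>0$ there is $c_\delta\ge1$ such that $\|A_{n-1}\cdots A_0\|\le c_\delta e^{\delta n}$ for all $\bx\in X'$ and $n\ge1$.
\end{description}

\begin{theorem}\label{thm:exact}
Assume {\bf (S)} and {\bf (O)}. Let $\mu$ be an ergodic invariant measure, and let $\lambda\ge0$ be the almost sure value of $\lambda(\bx)$.
\begin{description}
\item[(i)] For almost every $\bx$, $\frac1t\log G_t(\bx)\to\lambda$.
\item[(ii)] Let $0<\eta<1$. For almost every $\bx$ there are numbers $C_t\ge1$ with $\log C_t=o(t)$ such that, for all $t\ge0$ and $\eps>0$,
\begin{equation}\label{eq:exact}
\left|\frac{E_t(\bx,\eps)}{\eps G_t(\bx)}-1\right|\le C_t\big(\eps G_t(\bx)\big)^\alpha
\end{equation}
whenever the right-hand side is at most $1$. If $\lambda>0$, then $C_t$ equals a constant $C$, independent of $\bx$, on a set of horizons $t$ of lower density at least $1-\eta$.
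\item[(iii)] There is $\theta_0\in(0,1]$ such that, for almost every $\bx$ and all $0<\theta<\theta_0$,
\[
\lim_{\eps\to0}\frac{T(\bx,\eps,\theta)}{\log(1/\eps)}=\frac1\lambda\qquad(\text{with }1/0=\infty).
\]
\end{description}
\end{theorem}

\begin{remark}\label{rem:sharp}\normalfont
If $\lambda>0$ and $\beta<1$, parts {\bf (i)} and {\bf (ii)} give $E_t=(1+o(1))\,\eps G_t$ as $\eps\to0$, uniformly in $t\le\beta\log(1/\eps)/\lambda$ and with no exceptional horizons. They also show that, at almost every point, no smaller exponent can replace $\kappa$ in Theorem~\ref{thm:upper}.
\end{remark}

\begin{remark}\normalfont
Estimates that start at time $0$ lose a factor $e^{\delta t}$, so they cannot follow the error up to a fixed size. We instead estimate backwards from the horizon $t$, and the loss at time $s$ is only $e^{\delta(t-s)}$. The horizons where this is possible are found in Lemma~\ref{lem:times}. That lemma uses Pliss' argument \cite{Pliss} and is a backward analogue of the good times of Gou\"ezel and Karlsson \cite{GK}.
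\end{remark}

\noindent{\bf Proof of the theorem.} Write $\bw_n=(\bu_n,\bv_n)$, with the maximum of the two norms. Define $\Gamma_t$ in the same way as $G_t$, with $\|\bw_n\|$ in place of $\|\bv_n\|$. Put
\[
\Theta_n(\bx)=(1+L_h)(1+L_z)(n+1)\overline\Lambda_n(\bx).
\]
Solving \eqref{eq:lin} shows that $\|\bw_m\|\le\Theta_n(\bx)$ for $m\le n$ whenever $\|\bu_0\|\le1$ and all $\|\be_s\|\le1$. Therefore
\begin{equation}\label{eq:sub}
1\le G_n\le\Gamma_n\le\Theta_n,\qquad \Gamma_k(\bx)\le\Gamma_{k+n}(\bx)\le\Gamma_k(\bx)\,\Theta_n(\Phi^k\bx).
\end{equation}
The functions $a_n=\log\Theta_n$ are subadditive, and $a_0,a_1\le b$ for some constant $b$. By Proposition~\ref{prop:exp}, $a_n/n\to\lambda$ almost everywhere, and hence in $L^1$.

\medskip\noindent{\it Step 1: the exponent of the gain.} By \eqref{eq:sub}, $\limsup\frac1t\log G_t\le\lambda$ almost everywhere. For the converse, take a solution of \eqref{eq:lin} with $\|\bu_0\|\le1$ and no errors, so that $\bu_t=D\Phi^t(\bx)\bu_0$. Put $m=c_\delta e^{\delta t}$ and $\bu_s'=A_{s-1}\cdots A_0\bu_0$. The pair $(\bu_s-\bu'_s,\bv_s)$ solves \eqref{eq:lin} with zero initial state and errors $W_s\bu_s'$. Hence $\|\bv_s\|\le L_hmG_t$ for $s\le t$. Inserting this in $\bu_{s+1}=A_s\bu_s+B_s\bv_s$ and using {\bf (O)} gives $\Lambda_t\le(1+tL_zL_h)m^2G_t$. Since $\delta$ is arbitrary, {\bf (i)} follows. By \eqref{eq:sub}, we also have $\frac1t\log\Gamma_t\to\lambda$ almost everywhere.

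\medskip\noindent{\it Step 2: selection of the horizons.}

\begin{lemma}\label{lem:times}
Let $\delta>0$ and $0<\eta<1$. There is a constant $J\ge1$ and, for almost every $\bx$, there are numbers $J_t\ge J$ with $\log J_t=o(t)$ such that, for $0\le s\le n\le t$,
\begin{equation}\label{eq:times}
\Theta_{n-s}(\Phi^s\bx)\le J_te^{\lambda(n-s)+\delta(t-s)},\qquad
\Gamma_n(\bx)\le J_te^{-(\lambda-\delta)(t-n)}\Gamma_t(\bx).
\end{equation}
Moreover, uniformly in $0\le m\le n$,
\begin{equation}\label{eq:count}
\#\{t\in(m,n]:J_t=J\}\ge(1-\eta)(n-m)-o(n).
\end{equation}
\end{lemma}

\noindent{\bf Proof of the lemma.} Choose $N$ with $\int|a_N/N-\lambda|\,d\mu\le\eta\delta/2$. Put $p_k=\log\Gamma_k(\bx)$ and
\[
g_k=\frac{a_N(\Phi^k\bx)}N,\qquad f_k=\frac{p_{k+N}-p_k}N,\qquad d_k=|g_k-\lambda|+g_k-f_k .
\]
By \eqref{eq:sub}, $f_k\le g_k$. Thus $d_k\ge0$, $g_k\le\lambda+d_k$, and $f_k\ge\lambda-d_k$. The sum
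\[
\sum_{k=n}^{t-1}f_k=\frac1N\sum_{j=0}^{N-1}(p_{t+j}-p_{n+j})
\]
differs from $p_t-p_n$ by at most $bN$, again by \eqref{eq:sub}. So the Ces\`aro means of $f_k$ tend to $\lambda$, by Step 1. By Birkhoff's theorem, those of $d_k$ tend to a limit $\bar d\le\eta\delta$.

Put $U_t=\sum_{k<t}(\delta-d_k)$, $U_t^*=\max_{s\le t}U_s$, and $D_t=U^*_t-U_t$. Both $U_t/t$ and $U_t^*/t$ tend to $\delta-\bar d\ge(1-\eta)\delta$, so $D_t=o(t)$. Also
\[
\sum_{k=s}^{t-1}d_k=\delta(t-s)+U_s-U_t\le\delta(t-s)+D_t\qquad(s\le t).
\]
Together with \eqref{eq:block}, this gives
\begin{align*}
a_{n-s}(\Phi^s\bx)&\le2bN+\sum_{k=s}^{n-1}g_k\le2bN+\lambda(n-s)+\delta(t-s)+D_t,\\
p_t-p_n&\ge\sum_{k=n}^{t-1}f_k-bN\ge(\lambda-\delta)(t-n)-D_t-bN .
\end{align*}
This is \eqref{eq:times} with $J=e^{2bN}$ and $J_t=Je^{D_t}$. Finally, $U^*_t$ can exceed $U^*_{t-1}$ only if $D_t=0$, and then by at most $\delta$. The count in \eqref{eq:count} is therefore at least $(U_n^*-U_m^*)/\delta$, which proves \eqref{eq:count}.\done

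\noindent{\it Step 3: the nonlinear terms.} Fix errors with $\|\be_s\|\le\eps$. Let $\bw_n$ solve \eqref{eq:lin} with $\bu_0=0$, and let $\widehat\bw_n=(\bx_n-\Phi^n\bx,\ \bz_n-h(\Phi^n\bx))$ be the deviation of the run \eqref{eq:run}. Then $\widehat\bw_0=\bw_0$. For $s\ge1$, both components of $\widehat\bw_s$ satisfy \eqref{eq:lin} up to Taylor remainders. By {\bf (S)}, these have norm at most $c_1\|\widehat\bw_{s-1}\|^{1+\alpha}$, where $c_1\ge1$ depends only on $(F,h)$. Here we use that $\|\bx_s-\Phi^s\bx\|$ is at most a constant times $\|\widehat\bw_{s-1}\|$. For the linear system started at time $s$, the two remainders act as an initial state and an error. By superposition,
\begin{equation}\label{eq:duhamel}
\|\widehat\bw_n-\bw_n\|\le c_1\sum_{s=1}^n\Theta_{n-s}(\Phi^s\bx)\,\|\widehat\bw_{s-1}\|^{1+\alpha}.
\end{equation}
Note that $|E_t-\eps G_t|$ is at most the supremum of the left-hand side over $n\le t$ and over all admissible errors.

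Suppose first that $\lambda=0$, and put $C_t=4c_1(t+1)\Theta_t(\bx)^3$, so that $\log C_t=o(t)$. We have $\Theta_{n-s}(\Phi^s\bx)\le\Theta_t(\bx)$ for $n\le t$. If $C_t\eps^\alpha\le1$, induction on $n\le t$ in \eqref{eq:duhamel} gives $\|\widehat\bw_n-\bw_n\|\le C_t\eps^{1+\alpha}$ and $\|\widehat\bw_n\|\le2\eps\Theta_t(\bx)$. As $G_t\ge1$, this proves \eqref{eq:exact}.

Suppose now that $\lambda>0$. Apply Lemma~\ref{lem:times} with $\delta=\alpha\lambda/6$, so that
\[
\gamma:=(1+\alpha)(\lambda-\delta)-(\lambda+\delta)\ge\alpha\lambda/2>0 .
\]
Put $\xi=\eps\Gamma_t$ and $c_2=4c_1/(1-e^{-\gamma})$, and assume that $c_2J_t^3\xi^\alpha\le1$. We claim that, for $n\le t$,
\begin{equation}\label{eq:boot}
\|\widehat\bw_n-\bw_n\|\le c_2J_t^3\xi^{1+\alpha}e^{-\lambda(t-n)},\qquad
\|\widehat\bw_n\|\le2J_t\xi e^{-(\lambda-\delta)(t-n)}.
\end{equation}
If the second inequality holds at all times before $n$, then \eqref{eq:times} and \eqref{eq:duhamel} give
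\[
\|\widehat\bw_n-\bw_n\|\le c_1J_t(2J_t\xi)^{1+\alpha}e^{-\lambda(t-n)}\sum_{s=1}^ne^{-\gamma(t-s)},
\]
which implies the first inequality at $n$. Its right-hand side is at most $\xi e^{-\lambda(t-n)}$. Since $\|\bw_n\|\le\eps\Gamma_n\le J_t\xi e^{-(\lambda-\delta)(t-n)}$, the second inequality holds at $n$ too. This proves \eqref{eq:boot}, and hence $|E_t-\eps G_t|\le c_2J_t^3\xi^{1+\alpha}$.

It remains to compare $\Gamma_t$ with $G_t$. By {\bf (O)} and \eqref{eq:times}, respectively,
\[
\Gamma_t\le G_t+c_\delta L_z\sum_{s<t}e^{\delta(t-s)}G_s,\qquad
G_s\le\sqrt{G_t\Gamma_s}\le\sqrt{J_tG_t\Gamma_t}\;e^{-(\lambda-\delta)(t-s)/2}\quad(s\le t).
\]
Because $(\lambda-\delta)/2>\delta$, it follows that $\Gamma_t\le\sqrt{c_3J_tG_t\Gamma_t}$ for a constant $c_3\ge1$. That is, $\Gamma_t\le c_3J_tG_t$. So {\bf (ii)} holds with $C_t=c_2c_3^2J_t^5$ and $C=c_2c_3^2J^5$.

\medskip\noindent{\it Step 4: the horizon.} Theorem~\ref{thm:upper} and Proposition~\ref{prop:exp} give $\liminf T/\log(1/\eps)\ge1/\lambda$ for all $\theta<1$. This settles the case $\lambda=0$. If $\lambda>0$, take $\eta=1/2$, define $\xi_0$ by $C\xi_0^\alpha=1/2$, and put $\theta_0=\xi_0/2$.

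Fix $\beta>1$ and let $n=\beta\log(1/\eps)/\lambda$. For small $\eps$, \eqref{eq:count} provides $t\in(n,\beta n]$ with $C_t=C$, and {\bf (i)} shows that $\eps':=\xi_0/G_t\le\eps$. By \eqref{eq:exact},
\[
E_t(\bx,\eps)\ge E_t(\bx,\eps')\ge\xi_0/2>\theta .
\]
Hence $T\le\beta^2\log(1/\eps)/\lambda$ for all small $\eps$. Letting $\beta\to1$ completes the proof.\done

\paragraph{The main result for a fixed reservoir.} In the first application the chain is arbitrary, as it is in \cite{GLO}.

\begin{theorem}\label{thm:reservoir}
Let $(F,h)$ be a reservoir that satisfies {\bf (L)}.
\begin{description}
\item[(i)] For every $\bx_0\in X'$ and $\delta>0$ there is $R=R(\delta,\bx_0)$ with the following property. Let $\by$ be a realization of any chain such that the ESP holds for its histories, $H^F(\ul{\by_{-1}})=\bx_0$, and $\|\by_t-H^F_h(\ul{\by_{t-1}})\|\le\eps$ for $t\ge0$. Put $\bx_t=H^F(\ul{\by_{t-1}})$. Then
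\begin{equation}\label{eq:new}
\|\bx_t-\tx_t\|\le\eps L_zRe^{t(\kappa(\bx_0)+\delta)},\qquad
\|\by_t-\ty_t\|\le\eps\big(1+L_hL_zRe^{t(\kappa(\bx_0)+\delta)}\big)
\end{equation}
whenever the first right-hand side is less than $1$, and for all $t\ge0$ if $F$ is bounded.
\item[(ii)] Suppose that $X=\R^L$, that {\bf (S)} holds, and that $F$ is bounded and has the ESP on $\ell^\infty$. Let $X'$ be the closure of the range of $F$. Then the conclusions of Theorem~\ref{thm:exact} hold for every ergodic Borel measure on $X'$. If $\bx_0$ is a nonperiodic point in the support of such a measure, then
\[
\sup\ \max_{0\le s\le t}\|\by_s-\ty_s\|=E_t(\bx_0,\eps),
\]
where the supremum is over all chains on $\ell^\infty$ with $\|H-H^F_h\|_\infty\le\eps$ and all their realizations with $H^F(\ul{\by_{-1}})=\bx_0$.
\end{description}
\end{theorem}

\begin{remark}\normalfont
The hypotheses of \cite{GLO} imply {\bf (L)}, since a $C^2$ map is Lipschitz near a compact set. Under them, $\kappa=\lpos$ almost everywhere by Proposition~\ref{prop:exp}, so part {\bf (i)} contains \eqref{eq:old}. If the true value $\by_0$ is used as the first input, as in the initialization stated there, both state sequences are pseudo-orbits from $\bx_0$ and one doubles $R$.
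\end{remark}

\begin{remark}\normalfont
For a $\tanh$ echo state network we can take $X'=[-1,1]^L$, so nothing has to be checked about $\bx_0$. By Proposition~\ref{prop:exp}{\bf (ii)}, the rate in \eqref{eq:new} is $\lpos$ of an ergodic measure throughout the basin of that measure. Part {\bf (i)} also covers ReLU networks, with $X'=\R^L$.
\end{remark}

\noindent{\bf Proof of the theorem.} {\bf (i)} The sequence $(\bx_t,\by_t)$ is a run \eqref{eq:run} with errors $\by_t-h(\bx_t)$. So the first inequality follows from Theorem~\ref{thm:upper} with $\rho=L_z\eps$. If the range of $F$ has diameter at most $D$, with $D\ge1$, then $\|\bx_t-\tx_t\|\le D\min\{1,\|\bx_t-\tx_t\|\}$, and replacing $R$ by $DR$ covers all $t$. The second inequality follows from $\|\by_t-\ty_t\|\le\eps+L_h\|\bx_t-\tx_t\|$.

{\bf (ii)} We first show that the ESP implies {\bf (O)}. Choose $M\ge\max_{X'}\|h\|$. For a sequence $\bz$ of $t$ inputs of norm at most $M$, let $F^t_\bz\colon\R^L\to\R^L$ send the initial state to the state at time $t$. The numbers $m_t=\sup_{\bx,\bz}\|DF^t_\bz(\bx)\|$ are finite and submultiplicative. It suffices to prove that $\sigma=\lim\frac1t\log m_t\le0$.

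Suppose that $\sigma>0$ and put $\delta=\alpha\sigma/6$. The sequence $m_ne^{-(\sigma+\delta)n}$ is bounded. The sequence $m_ne^{-(\sigma-\delta)n}$ is unbounded, so there are infinitely many $t$ such that $m_s\le m_te^{-(\sigma-\delta)(t-s)}$ for all $s\le t$. Since $F^s_\bz$ is $m_s$-Lipschitz, summing the Taylor remainders gives, for these $t$,
\[
\|F^t_\bz(\bx+\bu)-F^t_\bz(\bx)-DF^t_\bz(\bx)\bu\|\le c\sum_{s<t}m_{t-s-1}(m_s\|\bu\|)^{1+\alpha}\le c'(m_t\|\bu\|)^{1+\alpha}.
\]
Here $c'>0$ does not depend on $t$, because $(1+\alpha)(\sigma-\delta)>\sigma+\delta$. Define $\xi$ by $c'\xi^\alpha=1/4$. Choose $\bx$, $\bz$, and $\bu$ with $\|\bu\|=\xi/m_t$ and $\|DF^t_\bz(\bx)\bu\|\ge\xi/2$. We obtain two state sequences with the same $t$ inputs whose final states are at least $\xi/4$ apart.

Shift time so that these sequences end at $0$. All their states except the initial ones lie in the compact set $X'$. A diagonal subsequence, as in \cite{Jaeger}, converges as $t\to\infty$ to two distinct left-infinite solutions with the same input history in $K_M$. This contradicts the ESP. So {\bf (O)} holds and Theorem~\ref{thm:exact} applies.

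The supremum in the statement is at most $E_t$, because realizations are runs. For the converse, note that $\Phi$ maps the compact support of an invariant measure onto itself. Hence $\bx_0$ has a backward orbit $(\bx_s)_{s<0}$ in $X'$. Extend any run from $\bx_0$ with errors of norm at most $\eps$ by setting $\bz_s=h(\bx_s)$ for $s<0$. By the ESP, $\bx_s=H^F(\ul{\bz_{s-1}})$ for all $s\in\mathbb Z$. If two histories of $\bz$ at times $p>0$ apart were equal, we would have $\bx_s=\bx_{s-p}$ for all sufficiently negative $s$, and $\bx_0$ would be periodic. We can therefore define $H(\ul{\bz_{s-1}})=\bz_s$ for $s\in\mathbb Z$, and $H=H^F_h$ elsewhere. Then $\|H-H^F_h\|_\infty\le\eps$ and $\bz$ is a realization of $H$.\done

\paragraph{The main result for a fixed chain.} Let $H\colon\ell^\infty\to\R^d$ be a Lipschitz chain with fading memory. It is itself a state-space system: take $X=\ell^\infty$, let the state map append its input to the history, and use $H$ as the readout. For $X'$ take the set $\Sigma\subset K_M$ of histories of the realizations bounded by $M$. This set is compact in the product topology, and {\bf (L)} holds. We mark the quantities attached to this system by a superscript $H$.

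On $\Sigma$ we use the Borel sets of the product topology. For fixed $\bu\in\ell^\infty$, the quantity $\|\Phi^n(\bx+\bu)-\Phi^n\bx\|$ is the maximum of $\|\bu\|$ and of $n$ continuous functions of $\bx\in\Sigma$. So $\Lambda^H_{n,r}$ is lower semicontinuous, and for the same reason so is $E_t^H(\cdot,\eps)$. In particular, every stationary law of the realizations bounded by $M$ gives an invariant measure on $\Sigma$.

\begin{theorem}\label{thm:chain}
Let $H$ be a Lipschitz chain with fading memory. Fix a universal family, and let $\mathcal R_\eps$ be the set of its members that have the ESP on $K_{M+1}$ and satisfy $\sup_{K_{M+1}}\|H-H^F_h\|\le\eps$. For $\bx=\ul{\by_{-1}}\in\Sigma$ and $0<\theta<1$, let $\tau_{F,h}(\bx)=\inf\{t\ge0:\|\by_t-\ty_t\|>\theta\}$.
\begin{description}
\item[(i)] For every $\bx\in\Sigma$ and $\delta>0$ there is $R$, depending only on $H$, $\bx$, and $\delta$, such that for all $t\ge0$ and $\eps>0$,
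\[
\sup_{(F,h)\in\mathcal R_\eps}\min\Big\{1,\max_{0\le s\le t}\|\by_s-\ty_s\|\Big\}=\min\{1,E^H_t(\bx,\eps)\}\le R\eps\,e^{t(\kappa^H(\bx)+\delta)}.
\]
For every stationary law, $\kappa^H=\lambda^H$ almost surely.
\item[(ii)] If $H$ has an $\alpha$-H\"older derivative, the conclusions of Theorem~\ref{thm:exact} hold for $E^H_t$, $G^H_t$, and every ergodic stationary law. In particular, almost surely and for all $\theta<\theta_0$,
\[
\lim_{\eps\to0}\ \min_{(F,h)\in\mathcal R_\eps}\frac{\tau_{F,h}(\bx)}{\log(1/\eps)}=\frac1{\lambda^H}.
\]
\item[(iii)] For every Borel probability $\mu$ on $\Sigma$ and all $\eps,\eta>0$, a single member of $\mathcal R_\eps$ attains $\min_{\mathcal R_\eps}\tau_{F,h}(\bx)$ for all $\bx$ in a set of measure at least $1-\eta$.
\end{description}
\end{theorem}

\begin{remark}\normalfont
The family of all reservoirs is universal. The upper bound therefore holds for every uniform $\eps$-approximant, whatever its dimension, regularity, and Lyapunov exponents. For Lipschitz chains, this answers the question left open in \cite{GLO} of whether reducing $\eps$ lengthens the guaranteed horizon.
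\end{remark}

\begin{remark}\normalfont
If $H$ has the required regularity only on bounded sets, apply to each of its entries a smooth compactly supported map that is the identity on the ball of radius $M+1$. This does not change $H$ on $K_{M+1}$.
\end{remark}

\noindent{\bf Proof of the theorem.} Let $(F,h)\in\mathcal R_\eps$. Up to and including the first time $s$ at which $\|\by_s-\ty_s\|>1$, the history $\ul{\ty_{s-1}}$ lies in $K_{M+1}$, and so $\|\ty_s-H(\ul{\ty_{s-1}})\|\le\eps$. Until then the forecast is a run of the chain. Hence the supremum in {\bf (i)} is at most $\min\{1,E^H_t\}$. The exponential bound and the identity $\kappa^H=\lambda^H$ follow from Theorem~\ref{thm:upper} and Proposition~\ref{prop:exp}.

For the converse, we build a reservoir that commits prescribed errors. Let $Y_1,\dots,Y_p$ be disjoint compact subsets of $\Sigma$, and let $\zeta>0$. For each $i$, fix errors $\be^i_0,\dots,\be^i_{t_i}$ with $0<\|\be^i_s\|<\eps$. For $\bx\in Y_i$, let $\bz$ be the sequence with past $\bx$ continued by the run with these errors. We claim that some member of $\mathcal R_\eps$ satisfies, for every $i$ and every $\bx\in Y_i$,
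\begin{equation}\label{eq:claim}
\max_{0\le s\le t_i}\|\ty_s-\bz_s\|<\zeta\qquad\text{or}\qquad\max_{0\le s\le t_i}\|\ty_s-\by_s\|>1 .
\end{equation}
The sets $Y_{i,s}=\{\ul{\bz_{s-1}}:\bx\in Y_i\}$, $0\le s\le t_i$, are compact subsets of some $K_{M'}$ with $M'\ge M+1$. In an element of $Y_{i,s}$, exactly the last $s$ entries violate the equation of the chain. The element therefore determines $s$, $\bx$, and $i$, so these sets are pairwise disjoint. By Tietze's theorem, there is a continuous $P\colon K_{M'}\to\R^d$ with $\sup\|P\|<\eps$ and $P=\be^i_s$ on $Y_{i,s}$. Thus $\bz_s=(H+P)(\ul{\bz_{s-1}})$.

By universality, choose $(F,h)$ with $\sup_{K_{M+1}}\|H^F_h-(H+P)\|\le\zeta'$. It belongs to $\mathcal R_\eps$ if $\zeta'$ is small. The functional $H+P$ is uniformly continuous on $K_{M'}$ in the product topology, so it has a modulus of continuity $\varpi$ for the supremum norm. As long as $\ul{\ty_{s-1}}\in K_{M+1}$,
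\[
\|\ty_s-\bz_s\|\le\zeta'+\varpi\big(\sup_{j<s}\|\ty_j-\bz_j\|\big).
\]
Only finitely many steps are involved, so for small $\zeta'$ this gives the first alternative in \eqref{eq:claim}. If instead the history leaves $K_{M+1}$, the second alternative holds. This proves the claim.

Runs depend continuously on the errors, and the errors allowed in the claim are dense among those of norm at most $\eps$. Taking $p=1$ and $Y_1=\{\bx\}$ therefore gives the equality in {\bf (i)}. That equality implies $\min_{\mathcal R_\eps}\tau_{F,h}(\bx)=T^H(\bx,\eps,\theta)$.

In {\bf (ii)}, the state map is linear and the $A_s$ are isometries. So {\bf (S)} and {\bf (O)} hold, and Theorem~\ref{thm:exact} applies.

For {\bf (iii)}, there is nothing to prove where $T^H=\infty$. Where $T^H(\bx,\eps,\theta)=t$ is finite, there are rational errors with $0<\|\be_s\|<\eps$ and a rational $\zeta>0$ such that $\|\bz_t-\by_t\|>\theta+\zeta$. This splits $\{T^H<\infty\}$ into countably many Borel sets, on each of which one choice of $t$, errors, and $\zeta$ works. By inner regularity, compact subsets of finitely many of these sets cover $\{T^H<\infty\}$ up to measure $\eta$. Apply the claim to them, with the smallest of the corresponding $\zeta$. Either alternative in \eqref{eq:claim} gives $\tau_{F,h}\le T^H$.\done

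\subsection{Forecasting the observations of a dynamical system}

Let $\phi$ be a $C^2$ diffeomorphism of a compact manifold $\mathcal M$ without boundary, and let $\omega\in C^2(\mathcal M,\R^d)$. The observations $\by_t=\omega(\phi^t m)$ determine a readout only on the states that they reach. Its extension to other states may create {\it spurious} exponents larger than those of $\phi$ \cite{DG}. Berry and Das \cite{BD} call the smallest possible excess the {\it stability gap}, and bound it from above for a closed loop with one additional delay. For the closed loop used here, the excess can be removed whenever the top exponent of $\phi$ is nonnegative.

\begin{proposition}\label{prop:gap}
Let $F\colon\R^L\times\R^d\to\R^L$ be a Lipschitz $C^1$ map with $\|D_\bx F\|\le L_x<1$ for some inner product on $\R^L$. Let $f\colon\mathcal M\to\R^L$ be a $C^2$ embedding with $f\circ\phi=F(f,\omega)$. Then there is a compactly supported $C^2$ readout $h$ with $h\circ f=\omega$ whose closed loop satisfies $\lambda(f(m))=\lpos(\phi,m)$ almost everywhere, for every $\phi$-invariant Borel probability measure.
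\end{proposition}

\noindent{\bf Proof.} Let $S=f(\mathcal M)$, and choose $\zeta>0$ with $L_x+L_z\zeta\le1$. Near a point $p\in S$, the submanifold $S$ is a $C^2$ graph over $T_pS$. So $\omega\circ f^{-1}$ has a local $C^2$ extension $h_p$ that is constant in the directions orthogonal to $T_pS$. For all $\bx\in S$ in a small ball around $p$, the restriction of $Dh_p(\bx)$ to $(T_\bx S)^\perp$ has norm at most $\zeta$.

Cover $S$ by finitely many such balls. Put $h=\sum_i\chi_ih_{p_i}$, where the smooth functions $\chi_i\ge0$ are compactly supported in the balls and sum to one near $S$. The $h_{p_i}$ agree on $S$, so $Dh=\sum_i\chi_iDh_{p_i}$ there. Hence $\|D\Phi(\bx)\mathbf n\|\le(L_x+L_z\zeta)\|\mathbf n\|\le\|\mathbf n\|$ for $\bx\in S$ and $\mathbf n\perp T_\bx S$. Moreover, $\Phi\circ f=f\circ\phi$.

Split a unit vector at $\bx\in S$ into its tangent and normal parts, $\bu=\mathbf t_0+\mathbf n_0$. Recursively split $D\Phi(\Phi^s\bx)\mathbf n_s=\mathbf t_{s+1}+\mathbf n_{s+1}$ in the same way. All these vectors have norm at most one, and
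\[
D\Phi^t(\bx)\bu=\mathbf n_t+\sum_{s=0}^tD\Phi^{t-s}(\Phi^s\bx)\mathbf t_s .
\]
Thus $\Lambda_t^S\le\Lambda_t\le(t+2)\overline\Lambda{}_t^S$, where the superscript refers to $\Phi|_S$. This map is $C^2$-conjugate to $\phi$, and applying Proposition~\ref{prop:exp}{\bf (i)} to it finishes the proof.\done

\begin{corollary}\label{cor:takens}
Suppose that $f(m)=(\omega(\phi^{-1}m),\dots,\omega(\phi^{-k}m))$ is an embedding, as it is for generic $(\phi,\omega)$ when $k>2\dim\mathcal M$ {\rm\cite{Takens}}. Then the observations are realizations of a chain $H$ to which all parts of Theorem~\ref{thm:chain} apply, with $\alpha=1$ and $M\ge\max\|\omega\|$. For every ergodic measure $\nu$ of $\phi$, the law of the observations has $\lambda^H=\lpos(\phi,\nu)$.
\end{corollary}

\noindent{\bf Proof.} The map $F((\bx^1,\dots,\bx^k),\bz)=(\bz,\bx^1,\dots,\bx^{k-1})$ satisfies $f\circ\phi=F(f,\omega)$. It has $\|D_\bx F\|\le1/2$ for the norm $(\sum_j4^{-j}\|\bx^j\|^2)^{1/2}$. Take $h$ from Proposition~\ref{prop:gap} and put $H(\ul{\by_{-1}})=h(\by_{-1},\dots,\by_{-k})$. This chain generates the observations, has finite memory, and has bounded first and second derivatives. The system $(F,h)$, with $X'=f(\mathcal M)$, and the chain $H$ both satisfy {\bf (S)} and {\bf (O)}, and they have the same gains. By Theorem~\ref{thm:exact}{\bf (i)}, they have the same exponent.\done

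In particular, the worst-case prediction time of the echo state networks that $\eps$-approximate this chain is asymptotic to $\log(1/\eps)/\lpos(\phi,\nu)$. The networks themselves need not embed $\mathcal M$.

\section{Illustration of the limits of the results}\label{sec:examples}

In all four examples, $F(\bx,\bz)=\bz$ and $h=g$ for a Lipschitz map $g\colon\R^d\to\R^d$. Thus $\Phi=g$ and {\bf (O)} holds. The runs are $\bz_s=g(\bz_{s-1})+\be_s$ with $\bz_{-1}=\bx$, and they are also the runs of the chain $H(\ul{\by_{-1}})=g(\by_{-1})$. We write $\by_s=g^{s+1}(\bx)$.

\paragraph{The leakage constant cannot be zero.} The map $g(y)=\min\{3y,\frac32(1-y)\}$ preserves Lebesgue measure on $[0,1]$. Under that measure, $\log|(g^t)'(y_0)|-\lambda t$ is a centered random walk with independent, identically distributed, nonconstant steps. It is therefore almost surely unbounded above. Since $\liminf_{\eps\to0}E_t/\eps\ge|(g^t)'(y_0)|$, Theorem~\ref{thm:upper}{\bf (ii)} fails almost everywhere for $\delta=0$.

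\paragraph{The Lyapunov exponent is not the rate at every point.} Let $g$ be smooth, compactly supported, and equal to $2y^2-1$ on $[-2,2]$. At $x=0$ we have $\lambda(x)=0$, because $g'(0)=0$. However, $y_0=-1$ and $y_t=1$ for $t\ge1$, so $\lim_{\eps\to0}E_t/\eps=G_t\ge4^t$. Thus $\lambda$ cannot replace $\kappa$ in Theorem~\ref{thm:upper}.

\paragraph{Exceptional horizons occur.} Take the same $g$ with its ergodic arcsine measure. Then $\lambda=\log2$ and $y_s=\cos(2^su)$, with $u$ uniform on $[0,2\pi]$. From $(g^{n-s})'(y_s)=2^{n-s}\sin(2^nu)/\sin(2^su)$ we get
\[
G_t\le c(u)\max_{n\le t}2^n|\sin(2^nu)|,\qquad c(u)=\sum_{s\ge0}\frac{2^{-s}}{|\sin(2^su)|}.
\]
By the Borel--Cantelli lemma, $c(u)$ is finite almost surely. By ergodicity, for almost every $u$ and every $k\ge1$ there is $t\ge k$ such that $2^{t-k}u$ is within $4^{-k}$ of $2\pi\mathbb Z$. For this $t$ we have $G_t\le c(u)2^{t-k}$ and $y_t\ge1/2$.

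With $\eps=\pi2^{-t}$, the sequence $z_s=\cos(2^s(u+\eps))$ is a run with errors at most $\eps$, and $z_t=-y_t$. Hence $E_t\ge1$, while $\eps G_t\le\pi c(u)2^{-k}$ is arbitrarily small. So the numbers $C_t$ in \eqref{eq:exact} cannot be chosen bounded in $t$.

\paragraph{Continuous derivatives are not enough.} Bonatti, Crovisier, and Shinohara \cite[Section 2]{BCS} construct a $C^1$ diffeomorphism $\phi$ of a compact $3$-manifold $\mathcal M$ and an ergodic measure with positive top exponent that has the following property. For each $\rho>0$, its support is covered by finitely many disjoint compact disks $D_i$ of diameter less than $\rho$, with $\phi(D_i)\subset\operatorname{Int}D_{i+1}$ cyclically.

Embed $\mathcal M$ smoothly in $\R^d$ and let $\Pi$ be the nearest point projection. Let $g$ be a compactly supported $C^1$ map equal to $\phi\circ\Pi$ near $\mathcal M$. If $\bx$ is in the support and $\eps$ is small, induction shows that $g(\bz_{s-1})$, $\Pi(\bz_s)$, and $\by_s$ lie in the same disk for all $s\ge0$. Hence $E_t\le\rho+\eps$ for all $t$. For every $\theta>0$ we thus have $T=\infty$ for small $\eps$, although $\lambda>0$. So Theorem~\ref{thm:exact}{\bf (iii)} fails for $C^1$ systems.

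\section{Conclusions}

The exponential bound for iterated reservoir forecasts requires only Lipschitz maps. With H\"older derivatives, the worst-case error is $\eps G_t$ to leading order, and the predictability horizon is asymptotic to $\log(1/\eps)/\lambda$. The relevant exponent is that of the reservoir when the reservoir is fixed, and that of the chain when the reservoir ranges over a universal family.

Three limitations remain. The lower bounds concern the worst case, so a particular trained network may forecast for longer. Theorem~\ref{thm:chain} uses uniform accuracy, as assumed in \cite{GLO}; if accuracy is known only along the data, one must use Theorem~\ref{thm:reservoir} instead. Finally, $G_t$ and $Q_t$ are given by explicit formulas, but $C_t$ and $\theta_0$ depend on the speed of convergence in the ergodic theorems. Quantifying them under mixing assumptions is a natural next step.

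\end{document}
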